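# No-dipole-hair theorem for form fields of any rank at strong dilaton coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that static, asymptotically flat black holes in $n$ dimensions carry no electric $p$-form hair for any $3\le p\le n-1$, provided that the dilaton coupling exceeds a constant depending only on $n$ and the static slice is spin. For such couplings this removes the restriction $p\ge (n+1)/2$ from the theorem of Emparan, Ohashi and Shiromizu. No spatial symmetry is assumed, and the horizon may be disconnected and of any topology.

## I. Introduction

In more than four dimensions, rotating black holes are not determined by their conserved charges [1]. Black rings, for example, can carry a dipole of a three-form field strength, which corresponds to no charge at infinity [2]. Static black holes are more constrained. They are unique in vacuum [3,4] and with an electric Maxwell field [5], and they remain unique when a magnetic Maxwell field is allowed [6].

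Emparan, Ohashi and Shiromizu [7] asked whether a static black hole can support a dipole of a $p$-form field strength coupled to a dilaton. Using the conformal method of Bunting and Masood-ul-Alam [8], they showed that it cannot when $(n+1)/2\le p\le n-1$. They left open the range $3\le p<(n+1)/2$. In that range, linear form hair on the Schwarzschild–Tangherlini solution is known to be absent [9,10], but this does not exclude other topologies such as rings. The no-go result for horizonless solutions in [11] uses globally defined potentials, so it does not cover fluxes through nontrivial cycles. We know of no published nonperturbative theorem for black holes in this range.

The obstacle is a sign. For $p<(n+1)/2$ the form field contributes negatively to the scalar curvature of the conformally rescaled slice, so the positive energy theorem does not apply. Physically, the field has positive mean pressure, which might balance the tension of its sources.

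In this article we show that no such balance occurs when the dilaton coupling is large. We replace the positive energy theorem by Witten's identity [12], applied to a full basis of harmonic spinors. Bray and Finster, and Finster and Kath [13], used such a basis to estimate curvature outside an exceptional set. We borrow this idea and apply it to the form field, which acts on the spinors by Clifford multiplication. The main new ingredient is a weighted Hardy inequality, with no loss of constants, that bounds the negative term in Witten's identity by the positive ones.

Section II states and proves the theorem. Section III discusses the assumptions that remain.

## II. No-dipole-hair theorem

The theories are those of [7],
$$
\mathcal L=R-\tfrac12(\partial\phi)^2-\tfrac1{p!}e^{-\alpha\phi}H_{(p)}^2 .\tag{1}
$$
A static electric solution has the form
$$
ds^2=-V^2dt^2+g,\qquad H_{(p)}=dt\wedge E,
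$$
where $g$, $V$, $\phi$ and the $(p-1)$-form $E$ are defined on a slice $\Sigma$. Put $|E|^2=E_{i_1\dots i_{p-1}}E^{i_1\dots i_{p-1}}/(p-1)!$ and $\mathcal E^2=e^{-\alpha\phi}|E|_g^2/V^2$. The field equations imply
$$
\begin{gathered}
\mathrm dE=0,\qquad \mathrm d^*_g(e^{-\alpha\phi}E/V)=0,\qquad \operatorname{div}_g(V\nabla\phi)=\alpha V\mathcal E^2,\\
\Delta_gV=\tfrac{n-p-1}{n-2}V\mathcal E^2,\qquad R_g=\mathcal E^2+\tfrac12|\nabla\phi|_g^2 .
\end{gathered}\tag{2}
$$
We do not assume that $E$ has a global potential. Our assumptions are the following.

1. $\Sigma$ is a connected spin manifold, consisting of a compact set and one asymptotically flat end.
2. $V>0$ in the interior. The horizon $\partial\Sigma=\{V=0\}$, which may be empty, is regular and nondegenerate: $g$, $V$, $\phi$ and $E/V$ are smooth up to it, and $\mathrm dV\ne0$ on it.
3. The fields have the following falloff, which may be differentiated twice:
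$$
\begin{gathered}
V=1-\frac m{r^{n-3}}+O(r^{2-n}),\qquad g_{ij}=\Big(1+\frac{2m}{(n-3)r^{n-3}}\Big)\delta_{ij}+O(r^{2-n}),\\
E=O(r^{-(n-p+1)}),\qquad \phi=O(r^{3-n}).
\end{gathered}
$$

***Theorem.*** *For each $n\ge6$ there is a constant $\alpha_0(n)$ with the following property. If $|\alpha|\ge\alpha_0(n)$ and $3\le p<(n+1)/2$, then every static electric solution of (1) satisfying assumptions 1–3 has $H_{(p)}=0$ and $\phi=0$. It is the Schwarzschild–Tangherlini solution if there is a horizon, and Minkowski space otherwise.*

Together with [7], this excludes electric hair on static black holes for all $3\le p\le n-1$ at these couplings.

Define
$$
\epsilon=\frac2{\alpha^2},\qquad \delta=\frac{2(p-2)}{n-3}\in(0,1),\qquad\theta=1-\delta .
$$
We suppose that $E\not\equiv0$ and $\epsilon\le2^{-6}$, and we will derive $\delta\le C\epsilon^{1/6}$. Throughout, $C$ denotes constants that depend only on $n$.

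### Step 1: The conformal transformation

By (2) and the maximum principle, $V<1$. Integrating $\Delta_gV$ gives $m>0$. As in [3,7], let
$$
u=\frac{1+V}2,\qquad \tilde g=u^{4/(n-3)}g .
$$
Unless stated otherwise, norms, derivatives and integrals now refer to $(\Sigma,\tilde g)$, and $\|\cdot\|$ is the $L^2$ norm. Introduce
$$
x=\frac{1-V}{1+V}\in(0,1],\qquad\sigma=1-x^2,\qquad v=-\frac{\alpha\phi}2,
$$
$$
w=v+(\tfrac12+\theta)\log(1+x)-\tfrac12\log(1-x),\qquad F=\frac{e^wE}{\sqrt{\epsilon\sigma}},\qquad f=|F| .
$$
The form $F$ is smooth up to the horizon $x=1$. We have $\mathcal E^2=\epsilon u^{4/(n-3)}f^2$, $\sigma=V/u^2$ and $e^{2w}=e^{-\alpha\phi}u^{-2\theta}/V$. Equations (2) become
$$
\mathrm dE=0,\qquad \mathrm d^*(e^{2w}E)=0,\tag{3}
$$
$$
\operatorname{div}(\sigma\nabla v)=-\sigma f^2,\qquad \Delta x=-\epsilon\,\tfrac{n-p-1}{2(n-2)}\,\sigma f^2\le0,\tag{4}
$$
$$
\tilde R=\epsilon\big[\,|\nabla v|^2+\big(x-\theta(1-x)\big)f^2\big].\tag{5}
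$$

We have $v>0$ on all of $\Sigma$. Indeed, $\sigma$ vanishes on the horizon, so the weak minimum principle for (4) needs no boundary condition there. It gives $v\ge0$, and the strong principle gives $v>0$ in the interior. The weak principle on a collar of the horizon then gives $v>0$ on $\partial\Sigma$.

Let $\mathcal H_0$ be the space of functions with $\nabla\beta\in L^2$ and $\beta/r\in L^2$, where $r$ is extended to a positive function on $\Sigma$. No condition is imposed on the horizon. Compactly supported functions are dense in $\mathcal H_0$, and it suffices to prove the inequalities below for them.

Expanding $\|\nabla\beta+\beta Y\|^2\ge0$ for a vector field $Y$ gives the standard Hardy inequality
$$
\int(\operatorname{div}Y-|Y|^2)\beta^2-\oint_{\partial\Sigma}(Y\cdot\nu)\beta^2\le\|\nabla\beta\|^2,\qquad \nu=\frac{\nabla x}{|\nabla x|}.\tag{6}
$$
Put $\mathbf e=\nabla x/x$, $X=e^{-v}$ and $a=1-X$. By (4), the choices $Y=-\mathbf e/2$ and $Y=-\sigma\nabla a/a$ give
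$$
\tfrac14\|\beta\mathbf e\|^2+\tfrac12\oint|\nabla x|\beta^2\le\|\nabla\beta\|^2,\qquad
\int\sigma X(f^2+|\nabla v|^2)\beta^2\le\|\nabla\beta\|^2 .\tag{7}
$$
Multiplying the first equation in (4) by $\beta^2$ and integrating gives
$$
\int\sigma f^2\beta^2\le2\|\beta\nabla v\|\,\|\nabla\beta\| .\tag{8}
$$

### Step 2: A weighted form of the field equations

We construct a multiple $\Xi$ of $F$ for which $(\mathrm d+\mathrm d^*)\Xi$ can be estimated sharply. Define the following functions of $(v,x)$:
$$
N=XV,\qquad b=1-XV^2,\qquad \bar a=\frac{a+b}2,\qquad c=\frac{1+x^2}\sigma .
$$
They satisfy
$$
c\pm\frac{2x}\sigma=V^{\mp1},\qquad 1-\bar a=Nc,\qquad aV=V-N,\qquad 0<a\le1-N\le b\le1 .
$$
With $P=e^v-1$, $y=1-V^2$ and $T=\sqrt{1-sy}$, set
$$
I=\int_0^1\frac{8s\,ds}{(1+T)^2(1+sP)^2},\qquad \rho=\frac{\sigma X^2}I,\qquad S=\tfrac12P(P+y)I=\frac{\sigma ab}{2\rho},
$$
and define
$$
\Xi=\sqrt{\sigma\rho}\,F=\sigma XI^{-1/2}F .\tag{9}
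$$
The function $I$ is positive and locally Lipschitz in $(v,x)$, up to $x=1$. Hence $\Xi$ is locally Lipschitz and vanishes on the horizon.

It is convenient to use
$$
\mathcal D=x\partial_x+aV\partial_v,\qquad \mathbf z=\nabla v-aV\mathbf e .
$$
For any function $h(v,x)$ we then have $\nabla h=h_v\mathbf z+(\mathcal Dh)\mathbf e$. Differentiation gives
$$
\begin{gathered}
\mathcal D\log a=\mathcal D\log b=N,\qquad \mathcal D\log P=\mathcal D\log y=V,\\
\mathcal D\log V=-2x/\sigma,\qquad\mathcal D\log\sigma=1-c .
\end{gathered}
$$
In particular, $\varsigma=P/y$ satisfies $\mathcal D\varsigma=0$. For $p=2$ and $|\alpha|\to\infty$, the curves $\varsigma=$ const are traced out by the charged black holes of [14]. The weight in (9) was chosen to make our estimates sharp on those solutions, but this fact is not used in the proof.

Substituting $\tau=sy$ gives
$$
S=\varsigma(1+\varsigma)\int_0^y\frac{4\tau\,d\tau}{(1+\sqrt{1-\tau})^2(1+\varsigma\tau)^2},
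$$
and therefore $\mathcal DS=\sigma ab$. Define
$$
\begin{aligned}
\lambda&=-\tfrac12\partial_v\log\rho,\\
A_1&=\tfrac12(c+1)-N-\bar a=(c-1)(N+\tfrac12),\\
A_2&=-\tfrac12\mathcal D\log\rho=\rho-N+\tfrac12(c-1).
\end{aligned}\tag{10}
$$
The last equality follows from $\rho=\sigma ab/(2S)$. Note that
$$
\begin{gathered}
A_1\ge\tfrac12(c-1)\ge x^2,\qquad A_1+A_2=c+\rho-\bar a-2N,\qquad A_1-A_2=1-\bar a-\rho,\\
\nabla\log S=2\Big(\frac{\bar a}{ab}-1+\lambda\Big)\mathbf z+2\rho\,\mathbf e .
\end{gathered}\tag{11}
$$

We next show that
$$
0<a\lambda\le A_2\le b\lambda+A_1,\qquad\rho\le1 .\tag{12}
$$
Let $\langle\cdot\rangle$ denote the average over $s\in[0,1]$, weighted by the integrand of $I$. Differentiating $I$ gives
$$
\lambda=\Big\langle\frac{1-s}{1+sP}\Big\rangle\in(0,1),\qquad A_2=aV\lambda+\frac{c-1}2+\frac V2\Big\langle\frac{1-T}T\Big\rangle .
$$
The function $s^2(1-s)(1+T)^{-2}(1+sP)^{-2}$ vanishes at $s=0$ and $s=1$. Integrating its derivative gives $2\lambda=\langle s-(1-s)(1-T)/T\rangle$. With $\ell=1-s(1-V)$, these formulas combine to
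$$
A_2=(1-N)\lambda+\tfrac12(c-1)-\tfrac12\langle1-\ell/T\rangle .
$$
Now $T^2-\ell^2=s(1-s)(1-V)^2$ and $T^2\ge2V\sqrt{s(1-s)}$. Hence
$$
0\le1-\frac\ell T\le1-\frac{\ell^2}{T^2}\le\frac{(1-V)^2}{4V}=\frac{c-1}2 .
$$
Thus $(1-N)\lambda\le A_2\le(1-N)\lambda+(c-1)/2$. This proves the bounds on $A_2$, and (10) gives $\rho\le N+(1-N)\lambda\le1$.

Finally, put
$$
\mathbf t=\mathbf z+\bar a\mathbf e,\qquad \mathbf u=-\tfrac12\nabla\log\rho=\lambda\mathbf z+A_2\mathbf e,\qquad Z=\sigma\big[(\bar a-2aV)\mathbf z-a^2V^2\mathbf e\big],
$$
$$
\mathcal A=\rho\Big[\frac{\bar a}{ab}f^2+A_1|\mathbf e|^2+\frac{|\mathbf u|^2}{A_2}\Big],\qquad
\mathcal B=\sigma\Big[\frac{ab}{\bar a}|\mathbf t|^2+A_1f^2+A_2f^2\Big].
$$

***Lemma.*** *For all $\beta\in\mathcal H_0$,*
$$
\|\beta\,\Xi\|^2\le\int\mathcal A\beta^2\le\|\nabla\beta\|^2 .\tag{13}
$$
*Pointwise in the interior of $\Sigma$,*
$$
\mathcal B\le(1+x^2)|\nabla v|^2+\big[2x-(1-x)^2\big]f^2+|\Xi|^2+\operatorname{div}Z,\tag{14}
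$$
$$
|(\mathrm d+\mathrm d^*)\Xi|\le\sqrt{\mathcal A\mathcal B}+\tfrac18\delta^2|\mathbf e||\Xi| .\tag{15}
$$

*Proof.* From (4) we obtain
$$
\operatorname{div}(\sigma\mathbf z)=\sigma\big[-f^2-N\,\mathbf z\cdot\mathbf e+ab|\mathbf e|^2-aV\Delta x/x\big].
$$
Also $\operatorname{div}\mathbf e=-|\mathbf e|^2+\Delta x/x$. For any functions $\kappa,\gamma$ of $(v,x)$ it follows that
$$
\begin{aligned}
\sigma^{-1}\operatorname{div}\big[\sigma(\kappa\mathbf z+\gamma\mathbf e)\big]={}&-\kappa f^2+\kappa_v|\mathbf z|^2+(\mathcal D\kappa-N\kappa+\gamma_v)\,\mathbf z\cdot\mathbf e\\
&+(\mathcal D\gamma-c\gamma+ab\kappa)|\mathbf e|^2+(\gamma-aV\kappa)\Delta x/x .
\end{aligned}\tag{16}
$$

To prove (13), take $Y=-\sigma(\bar a\mathbf z+ab\,\mathbf e)/(2S)$ in (6). This field vanishes on the horizon. Apply (16) with $\kappa=\bar a$ and $\gamma=ab$, for which
$$
\kappa_v=1-\bar a,\qquad \mathcal D\kappa=N\kappa,\qquad\gamma_v=2(\bar a-ab),\qquad\mathcal D\gamma=2Nab .
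$$
Using (11), we find
$$
\begin{aligned}
\frac{ab}\rho(\operatorname{div}Y-|Y|^2)={}&\bar af^2+K|\mathbf z|^2+2\lambda ab\,\mathbf z\cdot\mathbf e\\
&+ab(A_1+A_2)|\mathbf e|^2-a(b-V\bar a)\frac{\Delta x}x,
\end{aligned}
$$
where $K=\frac{\bar a^2}{ab}(2-\rho)-1-\bar a+2\lambda\bar a$. The last term is nonnegative. The other terms add up to $ab\mathcal A/\rho$ plus $|\mathbf z|^2$ times
$$
K-\frac{ab\lambda^2}{A_2}=\Big(\frac{\bar a^2}{ab}-1\Big)(2-\rho)+A_1-\frac{A_2-a\lambda}{A_2}\,(A_2-b\lambda).
$$
This coefficient is nonnegative by (12), because $\bar a^2\ge ab$, the last fraction lies in $[0,1]$, and $A_2-b\lambda\le A_1$. This proves the second inequality in (13). The first follows from $\bar a\ge ab$ and $\sigma\le1$.

To prove (14), apply (16) with $\kappa=\bar a-2aV$ and $\gamma=-a^2V^2$, for which
$$
\begin{gathered}
\kappa_v=Nc-2N,\qquad\mathcal D\kappa-N\kappa=4xaV/\sigma,\\
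\gamma_v=-2aNV,\qquad\mathcal D\gamma=(2N-4x/\sigma)\gamma .
\end{gathered}
$$
Insert $\nabla v=\mathbf z+aV\mathbf e$ and use $V(c+2x/\sigma-N)=b$. The right side of (14), divided by $\sigma$, becomes
$$
\begin{aligned}
&(A_1+A_2)f^2+(c+Nc-2N)|\mathbf z|^2+2ab\,\mathbf z\cdot\mathbf e\\
&\qquad+ab\bar a|\mathbf e|^2-aV(\bar a-aV)\frac{\Delta x}x .
\end{aligned}
$$
The last term is nonnegative, and $c+Nc-2N\ge1-N\ge\bar a\ge ab/\bar a$. So this expression is at least $\mathcal B/\sigma$.

To prove (15), note that $\Xi=\epsilon^{-1/2}\sqrt\rho\,e^wE$. With $\mathbf s=\nabla w$, Eq. (3) gives
$$
(\mathrm d+\mathrm d^*)\Xi=(\mathbf s\wedge+\,\iota_{\mathbf s})\Xi-(\mathbf u\wedge-\,\iota_{\mathbf u})\Xi .
$$
The two terms have norms $|\mathbf s||\Xi|$ and $|\mathbf u||\Xi|$. The definition of $w$ gives
$$
\mathbf s=\mathbf t+\Big(A_1-\frac{\delta x}{1+x}\Big)\mathbf e .
$$
Since $A_1\ge x^2$, the coefficient of $\mathbf e$ has absolute value at most $A_1+(\delta x-2x^2)_+\le A_1+\delta^2/8$. The Cauchy–Schwarz inequality, pairing the three terms of $\mathcal A$ with those of $\mathcal B$, gives
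$$
(|\mathbf t|+A_1|\mathbf e|+|\mathbf u|)\,|\Xi|\le\sqrt{\mathcal A\mathcal B}.
$$
This proves (15). ∎

We will also need a bound on $Z$. We have $0\le\bar a-aV\le1-V\le2x$ and
$$
Z=\sigma(\bar a-2aV)\nabla v-\sigma aV(\bar a-aV)\mathbf e .
$$
Hence
$$
|Z|\le2|\nabla v|+2a|\nabla x| .\tag{17}
$$
Moreover, $Z$ vanishes on the horizon and is $O(r^{5-2n})$ at infinity.

### Step 3: Harmonic spinors

Let $M$ be the double of $\Sigma$ along the horizon, with $g$ extended evenly and $V$ oddly. If there is no horizon, let $M=\Sigma$. The spatial Einstein equations give $\nabla^2_gV=0$ on $\partial\Sigma$, so these extensions are $C^2$. We equip the spin manifold $M$ with $\tilde g=u^{4/(n-3)}g$.

On the second copy of $\Sigma$, the metric is $x^{4/(n-3)}$ times that of the first. In terms of the first copy, the Dirichlet form on the second has weight $x^2$. Its scalar curvature times volume element has density
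$$
\epsilon x\big[x|\nabla v|^2+\big(1+\theta(1-x)\big)f^2\big]\ge0 .\tag{18}
$$

We consider fields $W$ that map the model spinor space $S_0$ linearly into the spinor bundle, with norm $|W|^2=\operatorname{tr}(W^*W)/\dim S_0$. Norms $\|\cdot\|$ of such fields are taken over $M$. Let $\mathcal H$ be the completion of the compactly supported fields in $\|\nabla W\|$, and let $D$ be the Dirac operator.

Equations (5), (8) and (18), with $\beta=|W|$, give
$$
\int_M\tilde R|W|^2\ge\epsilon\big(\|\beta\nabla v\|^2-2\|\beta\nabla v\|\|\nabla\beta\|\big)\ge-\epsilon\|\nabla W\|^2 .
$$
The Lichnerowicz formula therefore yields
$$
\|DW\|^2\ge(1-\epsilon/4)\|\nabla W\|^2 .\tag{19}
$$

The map $D:\mathcal H\to L^2$ is also onto. To see this, let $\Theta\in L^2$ be orthogonal to its range. By conformal covariance, $\Theta'=u^{(n-2)/(n-3)}\Theta$ is harmonic for $g$, and $u^{1/(n-3)}\Theta'\in L^2(M,g)$. Since $m>0$, this gives $\Theta'/r\in L^2(M,g)$ on both ends. Apply the Lichnerowicz formula for $g$, which has $R_g\ge0$, with cutoffs whose gradients are $O(1/r)$. It shows that $\Theta'$ is parallel, and hence zero.

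On the first end, $\tilde g_{ij}=\delta_{ij}+O(r^{2-n})$. Let $\Psi_0$ be the identity map far out in this end, cut off to zero elsewhere. Solve $D\Psi=0$ with $\Psi-\Psi_0\in\mathcal H$. Since $\nabla\Psi_0=O(r^{1-n})$, the boundary term in Witten's identity vanishes, and
$$
4\|\nabla\Psi\|^2+\int_M\tilde R|\Psi|^2=0 .
$$
The passage from compactly supported fields to $\mathcal H$ is justified because $\tilde R$ is integrable and $O(r^{-2})$ on the first end, and nonnegative on the second copy.

Write $\Psi_\pm$ for the restrictions of $\Psi$ to the two copies, with $\Psi_-=0$ if there is no horizon. The identity reads
$$
\begin{aligned}
&\frac4\epsilon\|\nabla\Psi\|^2+\int(|\nabla v|^2+xf^2)|\Psi_+|^2\\
&\quad+\int x\big[x|\nabla v|^2+\big(1+\theta(1-x)\big)f^2\big]|\Psi_-|^2=\theta\int(1-x)f^2|\Psi_+|^2 .
\end{aligned}\tag{20}
$$
Define the finite quantity $\mathcal N=\int(|\nabla v|^2+f^2)|\Psi_+|^2$. Then (20) gives
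$$
\|\nabla\Psi\|^2\le\frac\epsilon4\mathcal N,\qquad\mathcal N\le2\int(1-x)f^2|\Psi_+|^2 .\tag{21}
$$
We have $\mathcal N>0$. Otherwise $\Psi$ would be parallel, so $|\Psi_+|=1$ and $f\equiv0$.

We need two bounds without the weight $|\Psi_+|^2$. Let $\beta_\pm=(1-|\Psi_\pm|)_+$, so that $\beta_+\in\mathcal H_0$ and $1\le2|\Psi_+|^2+2\beta_+^2$. Integrating $\operatorname{div}(\sigma a\nabla v)$, and then using (7) and (21), gives
$$
\int\sigma f^2=\int\sigma X(f^2+|\nabla v|^2)\le3\mathcal N .\tag{22}
$$
Integrating $\operatorname{div}[(1-x)a^2\nabla x]$ and using $\Delta x\le0$ gives
$$
\|a\nabla x\|^2\le4\|(1-x)X\nabla v\|^2\le12\,\mathcal N .\tag{23}
$$

We now cut off the region in which $\Psi$ is far from unitary. Let $\mu_j$ be the singular values of $\Psi_+$, and set
$$
q=\max_j|\mu_j-1|+x\beta_-,\qquad\eta=\epsilon^{1/6}\le\tfrac12,\qquad\zeta=(1-q/\eta)_+ .
$$
The gradient of the first term in $q$ is bounded by $C|\nabla\Psi_+|$. For the second term, integration by parts gives
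$$
\|\nabla(x\beta_-)\|^2=\int x^2|\nabla\beta_-|^2-\int x\beta_-^2\Delta x+\oint|\nabla x|\beta_+^2\le C\epsilon\mathcal N .
$$
Here $\beta_-=\beta_+$ on the horizon. The three terms are bounded using (21) for the first, (4) and (22) for the second, and (7) and (21) for the third. Thus $q\in\mathcal H_0$ and
$$
\|\nabla\zeta\|\le C\eta^2\sqrt{\mathcal N}.\tag{24}
$$
Wherever $\zeta>0$, we have
$$
1-\eta\le\mu_j\le1+\eta,\qquad x|\Psi_-|^2\ge x-2\eta .\tag{25}
$$

### Step 4: Vanishing of the form field

Define
$$
\mathcal J=\int\zeta^2(1-x)^2f^2,\qquad\mathcal K=\int\zeta^2\big[(1+x^2)|\nabla v|^2+2xf^2\big].
$$
By (25) and $\sigma\rho\le1$,
$$
\|\zeta\Xi\|^2\le\mathcal J+\mathcal K=\int\zeta^2(1+x^2)(|\nabla v|^2+f^2)\le8\mathcal N .\tag{26}
$$
We will bound $\mathcal J-\mathcal K$ from below using Witten's identity, and from above using the Lemma.

For the lower bound, let $\omega=(1-\zeta)|\Psi_+|\in\mathcal H_0$. By (21) and (24), $\|\nabla\omega\|\le C\eta^2\sqrt{\mathcal N}$, and by definition $\|\omega\nabla v\|\le\sqrt{\mathcal N}$. So (8) gives $\int\sigma f^2\omega^2\le C\eta^2\mathcal N$. Since $|\Psi_+|\le(1+\eta)\zeta+\omega$ and $1-x\le\sigma$, it follows that
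$$
\int(1-x)f^2|\Psi_+|^2\le\int\zeta^2(1-x)f^2+C\eta\mathcal N .
$$
Insert this into (20) and (21). On the left of (20), multiply the nonnegative integrands by $\zeta^2\le1$ and use (25). The result is
$$
\mathcal K\le\theta\mathcal J+C\eta\mathcal N,\qquad\mathcal N\le2(\mathcal J+\mathcal K)+C\eta\mathcal N .\tag{27}
$$
Since $\theta=1-\delta$, the first inequality can be written as
$$
\mathcal J-\mathcal K\ge\frac\delta{2-\delta}(\mathcal J+\mathcal K)-C\eta\mathcal N .\tag{28}
$$

For the upper bound, let forms act on $\Psi_+$ by Clifford multiplication. Clifford monomials of equal parity are orthonormal in the normalized trace norm. So by (25), any form $\Omega$ of definite parity satisfies
$$
(1-\eta)|\Omega|\le|\Omega\cdot\Psi_+|\le(1+\eta)|\Omega|
$$
wherever $\zeta>0$.

Let $\Phi=\zeta\,\Xi\cdot\Psi_+$. It vanishes on the horizon, so its extension by zero lies in $L^2(M)\cap H^1_{\rm loc}(M)$. In an orthonormal frame $e_i$,
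$$
D\Phi=\zeta\,\big((\mathrm d+\mathrm d^*)\Xi\big)\cdot\Psi_++\nabla\zeta\cdot\Xi\cdot\Psi_++\zeta\sum_ie_i\cdot\Xi\cdot\nabla_i\Psi_+ .
$$
Pair this with a compactly supported $W$, and put $\beta=|W|$. Estimate the first term by (15), (13) and (7). Estimate the other two by (13), (21) and (24). This gives
$$
\Big|\int_M\langle DW,\Phi\rangle\Big|\le\|\nabla W\|\Big[(1+\eta)\Big(\|\zeta\sqrt{\mathcal B}\|+\frac{\delta^2}4\|\zeta\Xi\|\Big)+C\eta^2\sqrt{\mathcal N}\Big].\tag{29}
$$
By density, (29) holds for all $W\in\mathcal H$.

Next, multiply (14) by $\zeta^2$ and integrate. The divergence contributes $-2\int\zeta\,\nabla\zeta\cdot Z$, which is at most $C\eta^2\mathcal N$ by (17) and (23)–(26). Hence
$$
\|\zeta\sqrt{\mathcal B}\|^2\le\mathcal K-\mathcal J+\|\zeta\Xi\|^2+C\eta^2\mathcal N\le C\mathcal N .\tag{30}
$$
In (29), choose $W$ with $DW=\Phi$. Using (19) and $\|\Phi\|\ge(1-\eta)\|\zeta\Xi\|$, we obtain
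$$
\Big(1-\frac{\delta^2}4\Big)\|\zeta\Xi\|\le\|\zeta\sqrt{\mathcal B}\|+C\eta\sqrt{\mathcal N}.
$$
Squaring this, and using (30) and (26), gives
$$
\mathcal J-\mathcal K\le\frac{\delta^2}2(\mathcal J+\mathcal K)+C\eta\mathcal N .\tag{31}
$$

We now compare (28) and (31). For $0<\delta<1$,
$$
\frac\delta{2-\delta}-\frac{\delta^2}2=\delta\,\frac{1+(1-\delta)^2}{2(2-\delta)}\ge\frac\delta4 .
$$
Therefore $\delta(\mathcal J+\mathcal K)\le C\eta\mathcal N$. The second inequality in (27) and $\mathcal N>0$ then give
$$
\delta\le C\epsilon^{1/6}=C\,(2/\alpha^2)^{1/6}.
$$
But $p\ge3$ implies $\delta\ge2/(n-3)$. This is a contradiction once $|\alpha|$ exceeds a constant $\alpha_0(n)$. Hence $E=0$.

### Step 5: Uniqueness

With $E=0$, multiplying the dilaton equation by $\phi$ and integrating gives $\phi=0$. The spacetime is then a static vacuum solution.

If there is a horizon, we apply the theorem of [3,4]: a static, asymptotically flat vacuum black hole with nondegenerate horizon and spin slice is the Schwarzschild–Tangherlini solution. If there is none, $V$ is harmonic and hence equal to $1$. Then $g$ is Ricci-flat with zero mass, and so it is flat [12]. This proves the theorem. ∎

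## III. Outlook

At strong dilaton coupling, the lower bound on $p$ in [7] can be replaced by $p\ge3$. This is the best possible range, because charged black holes exist for $p=2$ at every coupling [14]. In the proof, $p=2$ corresponds to $\delta=0$, where (28) and (31) no longer conflict. By duality, purely magnetic fields with $1\le p\le n-3$ are also excluded on static black holes at these couplings.

The result does not settle the question of [7] for all couplings. The constant $\alpha_0(n)$ is effective, but we have not evaluated it, and we make no claim for $\alpha=0$ or for the couplings of supergravity. Large coupling is needed only in Steps 3 and 4, where it makes the spinors nearly unitary. The Lemma holds for every $\alpha\ne0$. The spin assumption is also essential to our argument. The positive mass theorem for nonspin manifolds [15] does not replace it, since we use the spinors themselves.

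There is a heuristic reason to suspect that the coupling matters. Two electric $(p-2)$-branes with no common spatial direction attract with a strength proportional to
$$
1+\frac{\alpha^2}2-\frac{(p-1)^2}{n-2},
$$
the combination familiar from brane intersection rules [16]. For small $\alpha$ and $(p-1)^2>n-2$ the force is repulsive. Whether this repulsion can hold a static configuration of dipoles in equilibrium remains open.
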